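\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\BB{\mathcal{B}}\def\PP{\mathcal{P}}\def\QQ{\mathcal{Q}}
\def\RR{\mathcal{R}}\def\Sc{\mathcal{S}}\def\Gb{\mathbf{G}}
\def\eps{\varepsilon}\def\E{{\sf E}}\def\Pr{{\sf P}}
\def\rk{\overline{\rho}}

\title{The rank of a graphing is submodular:\\ a proof by ordering the points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small \tableofcontents}

\begin{abstract}
Lov\'asz proved that the rank function of the cycle matroid of a graphing is
submodular. We give a short proof. In any Borel ordering of the points, one
minus the rank is the measure of the set of points that come first in their
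components. For a suitable ordering, submodularity then follows by
inclusion-exclusion for two sets.
\end{abstract}

\section{Introduction}

The cycle matroid of a finite graph was extended to graphings by Lov\'asz
\cite{Lov}. If $X$ is a Borel set of edges in a graphing with point set $J$
and probability measure $\lambda$, and $X_x$ is the point set of the component
of $(J,X)$ containing $x$, then the rank of $X$ is
\begin{equation}\label{EQ:RHO}
\rho(X)=1-\int_J\frac{1}{|X_x|}\,d\lambda(x),
\end{equation}
where $1/\infty=0$. His main theorem says that $\rho$ is increasing and
submodular, and has certain smoothness properties. The difficult part is the
inequality
\begin{equation}\label{EQ:SUBMOD}
\rho(X\cup Y)+\rho(X\cap Y)\le\rho(X)+\rho(Y).
\end{equation}
Our aim is to prove this by a direct argument.

The idea can be seen on a finite graph. Order the nodes, and let $L(X)$
consist of the first node of each component of $X$, so that $|L(X)|$ is the
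number of components. Both $L(X)$ and $L(Y)$ are contained in $L(X\cap Y)$. A
node in $L(X)\cap L(Y)$ has no earlier neighbor in $X\cup Y$. Now we are free
to choose the ordering: pick a root in each component of $X\cup Y$, and list
the nodes by their distance from the root. Then only the roots have no earlier
neighbor, and so
\begin{align*}
|L(X)|+|L(Y)|&=|L(X)\cup L(Y)|+|L(X)\cap L(Y)|\\
&\le |L(X\cap Y)|+|L(X\cup Y)|.
\end{align*}
In a graphing we cannot measurably pick a single root in each infinite
component, but a set of roots of small measure serves equally well.

We know of two earlier proofs. The one in \cite{Lov} develops a theory of
measurable partitions with a ``re-randomizing'' property, and proves an
inequality for them by three successive modifications of the partitions, using
the finite case along the way. B\'erczi, Borb\'enyi, Lov\'asz and T\'oth
\cite{BBLT} show that hyperfinite subforests satisfy an exchange property,
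identify $\rho$ with the edge measure of a hyperfinite essential spanning
forest, and derive submodularity from these facts; see \cite{BIS} for the
general theory of such ``measurable matroids''. The proof below uses no
forests, no hyperfiniteness and no partition lattice, and it does not assume
the finite case. Apart from routine measurability, its only input is the Mass
Transport Principle, which is also used in \cite{Lov}.

The ingredients have appeared in other contexts. Representing a component by
its node of smallest label, and testing this in a bounded neighborhood, is a
device of local algorithms; see Campagna, Guo and Rubinfeld \cite{CGR}. Small
sets meeting every infinite component come from the marker lemma of Slaman and
Steel \cite{SS}, and moving each point towards such a set is the standard way
to prove Levitt's lower bound on cost \cite{Lev,KM}. What appears to be new is
the use of one ordering, adapted to $X\cup Y$, to count the components of all
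four sets in \eqref{EQ:SUBMOD}.

The proof of \eqref{EQ:SUBMOD} consists of Lemmas \ref{LEM:LEADER} and
\ref{LEM:ORDER} and the first paragraph of the proof of Theorem
\ref{THM:MAIN}. To show that nothing is lost, we also deduce the more general
inequality for partitions in \cite{Lov}, and we include the short argument for
the convergence of the total rank.

\section{Ordered graphings}

\subsection{Preliminaries}\label{SEC:PRELIM}

Let $(J,\BB,\lambda)$ be a standard Borel probability space, and let $(J,E)$
be a graph with Borel edge set and degrees at most $D$. We call
$\Gb=(J,\BB,E,\lambda)$ a {\it graphing} if
\begin{equation}\label{EQ:GRAPHING}
\int_A\deg_B(x)\,d\lambda(x)=\int_B\deg_A(x)\,d\lambda(x)\qquad(A,B\in\BB),
\end{equation}
where $\deg_B(x)$ counts the neighbors of $x$ in $B$. For a Borel set
$X\subseteq E$, let $\deg_X(x)$ count the edges of $X$ at $x$. The {\it edge
measure} is defined by
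$\overline{d}\,\eta(X)=\int_J\deg_X\,d\lambda$, where
$\overline{d}=\int_J\deg_E\,d\lambda$. (If $\overline{d}=0$, then $\rho=0$, and
we may take $\eta=0$.)

We use the {\it Mass Transport Principle} (\cite{Book}, Proposition 18.49): if
$f:~J\times J\to[0,\infty)$ is a Borel function that vanishes unless $x$ and
$y$ lie in the same component of $\Gb$, then
\begin{equation}\label{EQ:MTP}
\int_J\sum_y f(x,y)\,d\lambda(x)=\int_J\sum_x f(x,y)\,d\lambda(y).
\end{equation}
(The version for bounded $f$ supported on pairs at bounded distance implies
this one by monotone convergence.) We say that $x$ {\it sends} $f(x,y)$ to $y$.

We identify $J$ with a Borel subset of $[0,1]$, and write $<$ for the usual
order. By the Lusin--Novikov Theorem (\cite{Kech}, Theorem 18.10), a Borel
relation with countable sections is a countable union of graphs of Borel
partial functions. Hence quantifying, summing or minimizing over a ball or a
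component preserves Borel measurability. This covers all the sets and
functions in the next subsection.

\subsection{Leaders}

Let $\prec$ be a linear order on $J$ that is Borel as a subset of $J\times J$,
and let $X\subseteq E$ be a Borel set. A point $x$ is a {\it leader} of $X$ if
it is the first point of $X_x$. We denote the set of leaders by $L_\prec(X)$.
Its measure does not depend on the order.

\begin{lemma}\label{LEM:LEADER}
$\lambda(L_\prec(X))=1-\rho(X)$.
\end{lemma}

\begin{proof}
A finite component has exactly one leader, and an infinite component has at
most one. First, let each leader $x$ send $1$ to every point of $X_x$. No point
receives more than $1$, so by \eqref{EQ:MTP}, almost every leader lies in a
finite component. Second, let each leader $x$ send $1/|X_x|$ to every point of
$X_x$. Then almost every leader sends a total of $1$, and every point $y$
receives $1/|X_y|$. The lemma follows by \eqref{EQ:MTP}.
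\end{proof}

A leader has no earlier neighbor. The next lemma provides an order in which
the converse holds, up to a set of small measure.

\begin{lemma}\label{LEM:ORDER}
For every Borel set $Z\subseteq E$ and every $\eps>0$, there is a Borel linear
order $\prec$ on $J$ and a Borel set $M$ with $\lambda(M)\le1-\rho(Z)+\eps$,
such that every point outside $M$ is joined by an edge of $Z$ to an earlier
point.
\end{lemma}

\begin{proof}
All distances are taken in the graph $(J,Z)$. Let $M_r$ be the set of points
that are $<$-smallest in the ball of radius $r$ about them. As $r\to\infty$,
these sets decrease to $L_<(Z)$. So by Lemma \ref{LEM:LEADER}, we can fix $r$
such that $M=M_r$ has measure at most $1-\rho(Z)+\eps$.

Let $m(x)$ be the $<$-smallest point within distance $r$ of $x$, and let
$d(x)$ be the distance from $x$ to $m(x)$. Let $\prec$ order the points $x$
lexicographically by the triples
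\[
\big(m(x),\,d(x),\,x\big).
\]
If $x\notin M$, then $m(x)\ne x$; let $y$ be the neighbor of $x$ on a shortest
path to $m(x)$. Since $m(x)$ is within distance $r$ of $y$, we have
$m(y)\le m(x)$, and if equality holds, then $d(y)=d(x)-1$. Thus $y\prec x$.
\end{proof}

\section{The cycle matroid}

\subsection{Submodularity}

We can now prove the main theorem of \cite{Lov} (Theorem 4.3 in the arXiv
version).

\begin{theorem}\label{THM:MAIN}
For every graphing, the setfunction $\rho$ is increasing and submodular on the
Borel subsets of $E$. Furthermore, $\rho\le\overline{d}\,\eta$; in particular,
$\rho$ is strongly bounded (that is, bounded by a finite measure) and
absolutely continuous with respect to $\eta$. It is also continuous from
above.
\end{theorem}

\begin{proof}
Let $X,Y\subseteq E$ be Borel sets and $\eps>0$. Take $\prec$ and $M$ from
Lemma \ref{LEM:ORDER} with $Z=X\cup Y$, and put $A=L_\prec(X)$ and
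$B=L_\prec(Y)$. A leader remains a leader when edges are deleted, so
$A\cup B\subseteq L_\prec(X\cap Y)$. A point of $A\cap B$ has no earlier
neighbor in $X$ or in $Y$, so $A\cap B\subseteq M$. By Lemma \ref{LEM:LEADER},
\begin{align*}
\big(1-\rho(X)\big)+\big(1-\rho(Y)\big)
&=\lambda(A)+\lambda(B)=\lambda(A\cup B)+\lambda(A\cap B)\\
&\le\big(1-\rho(X\cap Y)\big)+\big(1-\rho(X\cup Y)\big)+\eps.
\end{align*}
Since $\eps$ was arbitrary, this proves \eqref{EQ:SUBMOD}.

The other assertions are immediate, as in \cite{Lov}. Adding edges can only
enlarge components, so $\rho$ is increasing. We have $1-1/|X_x|\le\deg_X(x)$,
because the left side is at most $1$ and vanishes when $\deg_X(x)=0$.
Integrating, we get $\rho\le\overline{d}\,\eta$. Finally, if Borel sets $X_n$
decrease to $X$, then by \eqref{EQ:SUBMOD},
\[
0\le\rho(X_n)-\rho(X)\le\rho(X_n\setminus X)
\le\overline{d}\,\eta(X_n\setminus X)\to0.\qedhere
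\]
\end{proof}

\begin{remark}
The order has to be adapted to $X\cup Y$. If $X=\{ac\}$ and $Y=\{bc\}$ on three
nodes $a\prec b\prec c$, then $b$ is a leader of both $X$ and $Y$, but not of
$X\cup Y$. On the other hand, the bound $D$ played no role in the proof of
\eqref{EQ:SUBMOD}: we only needed \eqref{EQ:MTP} and the finiteness of balls.
\end{remark}

\subsection{Supermodularity on partitions}

In \cite{Lov}, submodularity is obtained from an inequality about partitions
(Lemma 3.1 there), whose infinite classes may be uncountable and need not
preserve the measure in any sense. We show that this implication can be
reversed.

Let $(J,\BB,\pi)$ be a standard Borel probability space. For a partition $\PP$
of $J$, let $\PP_x$ be the class of $x$, and let $F_\PP$ be the union of the
finite classes. We call $\PP$ a {\it $\BB$-partition} if the union of the
classes meeting any given Borel set is Borel. It has the {\it re-randomizing
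property} if
\begin{equation}\label{EQ:RERAND}
\pi(A)=\int_{F_\PP}\frac{|A\cap\PP_x|}{|\PP_x|}\,d\pi(x)
\qquad(A\in\BB,~A\subseteq F_\PP).
\end{equation}
Put $\psi(\PP)=\int_J|\PP_x|^{-1}\,d\pi(x)$.

These formulas make sense for every $\BB$-partition. Indeed, taking
$J\subseteq[0,1]$, we have $|\PP_x|\ge k$ if and only if $\PP_x$ meets $k$
disjoint rational intervals, so $|\PP_x|$ and $F_\PP$ are Borel. Two finite
classes coincide if and only if they meet the same rational intervals, so the
relation $\PP_x=\PP_y$ is Borel on $F_\PP$.

\begin{corollary}\label{COR:PART}
Let $\PP$, $\QQ$ and $\RR$ be $\BB$-partitions with the re-randomizing
property, where $\RR$ refines both $\PP$ and $\QQ$. Then
\[
\psi(\PP)+\psi(\QQ)\le\psi(\RR)+\psi(\PP\lor\QQ).
\]
\end{corollary}

\begin{proof}
For $\Sc\in\{\PP,\QQ,\RR\}$, let $\sigma_\Sc$ permute each finite class of
$\Sc$ cyclically, in increasing order. This is a Borel bijection of $F_\Sc$,
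and it preserves $\pi$, since it leaves the right side of \eqref{EQ:RERAND}
unchanged. Fix an irrational number $\theta$, and define a measure preserving
Borel bijection of $J\times(\mathbb{R}/\mathbb{Z})$, with the product of $\pi$
and the Lebesgue measure, by
\[
T_\Sc(x,t)=
\begin{cases}
(\sigma_\Sc(x),t), & \text{if $x\in F_\Sc$},\\
(x,t+\theta), & \text{otherwise}.
\end{cases}
\]
Let $E_\Sc$ consist of the pairs $\{z,T_\Sc(z)\}$ with $z\ne T_\Sc(z)$. Then
$E_\PP\cup E_\QQ\cup E_\RR$ is the edge set of a graphing with degrees at most
$6$. Indeed, its oriented edges can be partitioned into the graphs of Borel
restrictions of the six maps $T_\Sc^{\pm1}$, and each of these contributes the
same amount to the two sides of \eqref{EQ:GRAPHING}.

Choose some of the three partitions, let $\mathcal{U}$ be their join, and let
$W$ be the union of the corresponding edge sets. If $\mathcal{U}_x$ is finite,
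then the $W$-component of $(x,t)$ is $\mathcal{U}_x\times\{t\}$. Conversely, a
finite $W$-component contains no orbit of the rotation, so it has the form
$K\times\{t\}$, where $K$ is a union of classes of each chosen partition; hence
$\mathcal{U}_x$ is finite for $x\in K$. It follows that $|\mathcal{U}_x|$ is
Borel and $\rho(W)=1-\psi(\mathcal{U})$.

Now take $X=E_\PP\cup E_\RR$ and $Y=E_\QQ\cup E_\RR$. Then
\begin{gather*}
\rho(X)=1-\psi(\PP),\qquad \rho(Y)=1-\psi(\QQ),\\
\rho(X\cup Y)=1-\psi(\PP\lor\QQ),\qquad
\rho(X\cap Y)\ge\rho(E_\RR)=1-\psi(\RR),
\end{gather*}
and Theorem \ref{THM:MAIN} gives the inequality.
\end{proof}

\subsection{Convergence of the total rank}

For completeness, we conclude with the limit theorem of \cite{Lov} (Theorem
4.7 in the arXiv version). It does not depend on submodularity, and the
argument is essentially the one given there.

The {\it total rank} of $\Gb$ is $\rk(\Gb)=\rho(E)$. Finite graphs are regarded
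as graphings with the uniform distribution. Let $B_r(x)$ be the ball of radius
$r$ about $x$ in $\Gb$. Recall that $G_n\to\Gb$ {\it locally} if for every $r$,
the distribution of the isomorphism type of the rooted ball $B_r(x)$, for a
random point $x$ of $G_n$, tends to the corresponding distribution in $\Gb$
\cite{BS,Book}.

\begin{theorem}
{\rm(a)} The total rank is locally estimable: for every $\eps>0$ there are $k$
and $r$, depending only on $\eps$, such that the $r$-balls about $k$
independent random points determine an estimate $R$ with
$\Pr(|R-\rk(\Gb)|\ge\eps)\le\eps$. {\rm(b)} If finite graphs $G_n$ with degrees
at most $D$ converge locally to $\Gb$, then $\rk(G_n)\to\rk(\Gb)$.
\end{theorem}

\begin{proof}
The ball $B_r(x)$ is either the whole component of $x$ or has more than $r$
points. Hence $\rk_r(\Gb)=1-\int_J|B_r(x)|^{-1}\,d\lambda(x)$ satisfies
$|\rk_r(\Gb)-\rk(\Gb)|\le1/(r+1)$ for every graphing. For fixed $r$, local
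convergence gives $\rk_r(G_n)\to\rk_r(\Gb)$, and (b) follows.

For (a), take $r=\lceil2/\eps\rceil$, $k=\lceil\eps^{-3}\rceil$ and
$R=1-\frac1k\sum_{i=1}^k|B_r(x_i)|^{-1}$. Then $\E R=\rk_r(\Gb)$ is within
$\eps/2$ of $\rk(\Gb)$, and $R$ has variance at most $1/(4k)$. By Chebyshev's
Inequality, $\Pr(|R-\E R|\ge\eps/2)\le1/(k\eps^2)\le\eps$.
\end{proof}

\end{document}
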